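# Suboptimality of Quantize-and-Forward on Every Gaussian Relay Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that quantize-and-forward (compress-and-forward) does not achieve the capacity of the Gaussian relay channel for any nonzero channel gains. When the source–relay signal-to-noise ratio is at most the sum of the other two, the capacity also strictly exceeds the bounds of Cover–El Gamal and Chong–Motani–Garg, which combine quantization with partial decoding. Both statements hold for arbitrary input and auxiliary distributions, and for every finite product extension of the bounds. The improvement comes from a strategy in which the source and the relay transmit coherently without any further decoding at the relay.

## I. Introduction

The relay channel is the simplest model of cooperation in a network. Cover and El Gamal [1] introduced its two basic strategies, decode-and-forward and quantize-and-forward, and combined them in their Theorem 7. Chong, Motani and Garg [2], [3] refined the combination into what is, to our knowledge, the best single-letter lower bound on the capacity. Quantize-and-forward is optimal for a class of deterministic channels [4]. It is also optimal for the modulo-sum channels of Aleksic, Razaghi and Yu [5], whose capacity can lie below the cut-set bound.

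For the Gaussian relay channel, El Gamal, Gohari and Nair [6] proved that the cut-set bound is never tight. This leaves the question of whether the classical lower bound is the capacity. For some gains, the Gaussian evaluations of the two basic strategies are improved by mixing them [7] or by linear relaying [8]. The optimal distributions in the bound are unknown, however, so those comparisons do not answer the question. The analogous bounds for interference and broadcast channels have been shown to be loose on specially constructed examples [9], [10]. A recently proposed formula for the relay capacity [11] was likewise refuted by a binary example [12].

In this paper we answer the question for the Gaussian channel throughout the regime $a\le b+c$. Here $a$, $b$ and $c$ are the source–relay, source–destination and relay–destination signal-to-noise ratios. In this regime the fully optimized bound is strictly below capacity, and so is its $d$-letter version for every $d$. For the remaining gains, the bound can be tight only if decode-and-forward alone is optimal. Quantize-and-forward alone is never optimal.

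The new strategy uses the fact that the relay's quantization codeword is correlated with what the source has already sent. If both nodes make their next inputs depend on these past signals, the inputs add coherently at the destination. Letting a channel input depend on a quantization codeword is the idea of hybrid coding [13], [14]. The observation that slightly dependent inputs can give a first-order gain at a second-order cost appears in [15].

The proof for arbitrary distributions rests on two properties of the Gaussian channel. The two inputs add, so the source can take over a little of the relay's transmission and save relay power. Also, the destination's observation is noisy, so high-degree functions of the past inputs are almost invisible to it. The first property produces the gain, and the second keeps the destination from predicting the coherent signal, which would cancel the gain.

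## II. A Coherent Quantize-and-Forward Strategy

The channel is
$$Y_r=\sqrt a\,X+Z_r,\qquad Y=\sqrt b\,X+\sqrt c\,X_r+Z,$$
where $a,b,c>0$ and $Z_r,Z$ are independent standard Gaussian noises. The relay input depends strictly causally on $Y_r$. Let $C(P,P_r)$ be the capacity under source and relay powers $P$ and $P_r$, and let $C=C(1,1)$. This function is nondecreasing, and it is concave by time sharing. Logarithms are natural, and $\psi(x)=\frac12\log(1+x)$.

A *slot* consists of $d$ channel uses, so the variables in a slot are vectors in $\mathbb R^d$. A *frame* consists of $L$ slots. Consider a distribution on a frame of the form
$$p(q)\prod_{j=1}^L p(k_j|q)\,p(x_j|q,k^j,x^{j-1})\,p(x_{r,j}|q,k^{j-1},u^{j-1},x_r^{j-1})\,p(u_j|q,k_j,y_{r,j}),\tag{1}$$
with outputs generated by the channel. The auxiliary variables may take values in any standard Borel spaces. Write $\Omega=(Q,K^L)$, $\mathbf X=X^L$, $\mathbf V=(U^L,X_r^L)$ and $\mathbf Y=Y^L$. Define
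$$r=\sum_j I(K_j;Y_{r,j}|Q),\qquad \Delta=\sum_j I(U_j;Y_{r,j}|Q,K_j,X_j),\qquad B=I(\mathbf X;\mathbf V,\mathbf Y|\Omega),$$
$$A_1=h(\mathbf Y|\Omega)-Lh(Z),\qquad A_0=h(\mathbf Y)-Lh(Z),$$
and
$$\mathcal R=\min\{r+B,\ r+A_1-\Delta,\ A_0-\Delta\}.\tag{2}$$

**Theorem 1.** *Let $P,P_r>0$. If a distribution (1) satisfies $E\|X^L\|^2\le LdP$ and $E\|X_r^L\|^2\le LdP_r$, then $C(P,P_r)\ge \mathcal R/(Ld)$.*

### A. Proof of Achievability

We may assume $\Delta<\infty$. We use $T$ blocks of $n$ frames each, with backward decoding as in [2], [16]. Rates are measured per frame. Put $H_j=(Q,K^j,U^{j-1},X_r^j)$.

*Codebook Generation:* The message of block $t$ is $(w'_t,w''_t)$, where $w'_t=(w'_{t,1},\dots,w'_{t,L})$. The parts $w'_{t,j}$ and $w''_t$ have rates $R'_j$ and $R''$. The relay forms indices $\ell_t=(\ell_{t,1},\dots,\ell_{t,L})$ of rates $\hat R_j$. Let $R'=\sum R'_j$, $\hat R=\sum\hat R_j$ and $w'_0=\ell_0=1$.

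Each block has an independent codebook. Every word has $n$ letters, drawn independently from the appropriate conditional law given its parent words.

- For each $w'_{t-1}$, draw a $Q$-word.
- On it, draw a $K_j$-word for each $j$ and $w'_{t,j}$.
- On each resulting $\Omega$-word, draw an $\mathbf X$-word for each $w''_t$.
- For each $(w'_{t-1},\ell_{t-1})$, grow a separate tree. At the end of each path $(w'_{t,i},\ell_{t,i})_{i<j}$, draw one $X_{r,j}$-word. Then, for each $(w'_{t,j},\ell_{t,j})$, draw a $U_j$-word from $p(u_j|h_j)$.

*Encoding:* A block is sent in $L$ phases, where phase $j$ carries the $j$th slots of all $n$ frames. The source sends its $\mathbf X$-word. In phase $j$ the relay sends the $X_{r,j}$-word on its current path. It then decodes $w'_{t,j}$. Finally, it picks $\ell_{t,j}$ with probability proportional to the likelihood of its observation under $p(y_{r,j}|u_j,h_j)$.

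After block $T$, the relay sends $(w'_T,\ell_T)$ with a point-to-point code. This takes a number of blocks that does not depend on $T$.

*Decoding:* For $t=T,\dots,1$, the destination knows $(w'_t,\ell_t)$ and looks for $(w'_{t-1},w''_t,\ell_{t-1})$. It uses threshold tests on the information densities whose means appear in the table below.

*Analysis of the Probability of Error:* The relay decodes reliably if $R'_j<I(K_j;Y_{r,j}|Q)$. A rate equal to zero imposes no condition.

Suppose that $\hat R_j>I(U_j;Y_{r,j}|H_j)$. The soft-covering lemma [17], [18] then says that the relay's choice, averaged over codebooks, simulates the memoryless channel $p(u_j|h_j,y_{r,j})$ with vanishing error in total variation. By induction on $j$, the true words and outputs of a block are asymptotically i.i.d. according to (1), in total variation.

The Markov relations in (1) give
$$I(U_j;Y_{r,j}|H_j)=I(U_j;X_j|H_j)+I(U_j;Y_{r,j}|Q,K_j,X_j),$$
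$$\sum_jI(U_j;X_j|H_j)=I(\mathbf V;\mathbf X|\Omega)=:I_0 .$$
Thus $\hat R$ can be taken arbitrarily close to $I_0+\Delta$.

Let $\Lambda=I(\mathbf V;\mathbf Y|\mathbf X,\Omega)$. A wrong $\ell_{t-1}$ selects a tree that the relay never used. Its $\mathbf V$-word is therefore a fresh draw from $p(\mathbf v|\omega)$. The union bound gives the following sufficient conditions.

| Wrong indices | Freshly drawn words | Condition |
|---|---|---|
| $w''_t$ only | $\mathbf X$ | $R''<B$ |
| $\ell_{t-1}$ only | $\mathbf V$ | $\hat R<I_0+\Lambda$ |
| $w''_t$ and $\ell_{t-1}$ | $\mathbf X,\mathbf V$ | $R''+\hat R<I_0+A_1$ |
| $w'_{t-1}$, others arbitrary | $\Omega,\mathbf X,\mathbf V$ | $R'+R''+\hat R<I_0+A_0$ |

If $\Delta<\Lambda$, the second condition can be met, and $0<A_1-\Delta\le A_0-\Delta$. The remaining conditions allow $R'+R''$ to approach $\mathcal R$.

If $\Delta\ge\Lambda$, the destination ignores the relay's indices and decodes only $(w'_{t-1},w''_t)$. This succeeds when
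$$R''<I(\mathbf X;\mathbf Y|\Omega)=A_1-\Lambda,\qquad R'+R''<I(\Omega,\mathbf X;\mathbf Y)=A_0-\Lambda.$$
Again $R'+R''$ can approach $\mathcal R$.

Each node stops transmitting if it is about to exceed its power budget. With budgets slightly above $P$ and $P_r$, this has vanishing probability. Let $n\to\infty$ and then $T\to\infty$, and use the continuity of $C(P,P_r)$. ∎

### B. Comments on Theorem 1

In the classical strategies, the two inputs are independent given the cooperative codeword $Q$. When $L>1$, the input $X_j$ may depend on $X^{j-1}$ and the input $X_{r,j}$ may depend on $U^{j-1}$, so this independence can fail. The dependence adds no term to (2), because one wrong index from the previous block makes all the relay's words in the frame wrong.

### C. Capacity Is Above the Gaussian Quantize-and-Forward Rate

Two scalar slots already show the effect. Let $Q$ and the $K_j$ be constant. Let $X_1$, $X'$ and $X_{r,1}$ be independent standard Gaussians, and let $U_j=Y_{r,j}+N_j$ with independent $N_j\sim\mathcal N(0,\sigma^2)$. Set
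$$X_2=\epsilon X_1+\sqrt{1-\epsilon^2}\,X',\qquad X_{r,2}=\frac{U_1-\sqrt{ab/c}\,X_{r,1}}{\sqrt v},\qquad v=1+a+\sigma^2+\frac{ab}c .$$
Then $X_{r,2}$ is uncorrelated with $Y_1$, while $E[X_2X_{r,2}]=\epsilon\sqrt{a/v}$. With $s=b+a/(1+\sigma^2)$ and $D=1+b+c$, Theorem 1 gives
$$C\ge\min\Big\{\tfrac14\log\big[(1+s)^2-s^2\epsilon^2\big],\ \tfrac14\log\big[D^2+2\epsilon D\sqrt{abc/v}-b^2\epsilon^2\big]-\psi(1/\sigma^2)\Big\}.\tag{3}$$

At $\epsilon=0$ and $\sigma^2=(1+a+b)/c$, both terms equal the familiar rate
$$\psi\Big(b+\frac{ac}{1+a+b+c}\Big).\tag{4}$$
Now take a small $\epsilon>0$ and decrease $\sigma^2$ by $\epsilon^{3/2}$. The first term of (3) increases by order $\epsilon^{3/2}$, and the second by order $\epsilon$. Hence $C$ exceeds (4) for all $a,b,c>0$.

The gain is small. For $a=b=c=1$, the choice $\epsilon=0.12$, $\sigma^2=2.85$ gives $0.4065$ nats, against $0.4055$ from (4).

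## III. Extension to Arbitrary Distributions and Mixed Strategies

Consider one slot, a distribution
$$p(q)\,p(k|q)\,p(x|q,k)\,p(x_r|q)\,p(u|q,k,x_r,y_r)$$
with $E\|X\|^2\le d$ and $E\|X_r\|^2\le d$, and $\Omega=(Q,K)$. Define
$$R_d=\frac1d\sup\min\left\{\begin{array}{l}I(K;Y_r|Q,X_r)+I(X;Y,U|\Omega,X_r),\\ I(K;Y_r|Q,X_r)+I(X,X_r;Y|\Omega)-I(U;Y_r|\Omega,X,X_r,Y),\\ I(X,X_r;Y)-I(U;Y_r|\Omega,X,X_r,Y)\end{array}\right\}.\tag{5}$$
The rate $R_1$ is the mixed bound of [2], [3], which contains [1, Theorem 7]. The rate $R_d$ is the same bound applied to the $d$-fold product channel. Taking $K$ constant gives the quantize-and-forward rate with time sharing, which we denote by $R_d^{\rm QF}$.

Let $R_0$ be the better of direct transmission and decode-and-forward:
$$R_0=\max\{\psi(b),R_{\rm DF}\},\qquad R_{\rm DF}=\max_{0\le\rho\le1}\min\{\psi(a(1-\rho^2)),\ \psi(b+c+2\rho\sqrt{bc})\}.$$

**Theorem 2.** *Let $a,b,c>0$ and $d\ge1$.*

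1. *If $R_d>R_0$, then $C>R_d$.*
2. *If $a\le b+c$, then $C>R_d$.*
3. *For all gains, $C>R_d^{\rm QF}$.*

We first simplify (5). The relay can drive its quantizer with a copy of $X_r$ that is conditionally independent given $Q$, and include this copy in $U$. None of the terms in (5) changes. We may therefore take the quantizer to be $p(u|q,k,y_r)$. The minimum in (5) is then the quantity $\mathcal R$ of (2) with $L=1$, and
$$B=I(X;Y',U|\Omega),\qquad Y'=\sqrt b\,X+Z.$$
In particular, $R_d\le C$.

### A. Two Entropy Estimates

In this subsection, $Z\sim\mathcal N(0,I_d)$ is independent of all other variables, and all vectors have finite second moments. The first estimate is a form of the Wasserstein continuity of entropy of Polyanskiy and Wu [19].

**Lemma 1.** *If $E\|N\|^2=d\eta^2$, then $h(F+Z|D)\le h(F+N+Z|D)+\frac32d\eta$.*

*Proof:* Assume $\eta>0$ and put $\lambda=\eta/(1+\eta)$. Write $Z=\sqrt{1-\lambda}\,Z_1+\sqrt\lambda\,Z_2$ with independent standard $Z_1,Z_2$. Then $F+Z$ is the sum of the observations $F+N+\sqrt{1-\lambda}\,Z_1$ and $-N+\sqrt\lambda\,Z_2$, which are independent given $(F,N,D)$. Bounding the information in each separately gives
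$$h(F+Z|D)-h(Z)\le h(F+N+Z|D)-h(Z)-\tfrac d2\log(1-\lambda)+d\,\psi(\eta^2/\lambda).$$
The last two terms sum to $\frac d2\log[(1+\eta)(1+\eta+\eta^2)]\le\frac32d\eta$. ∎

**Lemma 2.** *Given $\kappa,\eta>0$, there is a $\tau>0$ with the following property. If $E\|F\|^2\le\kappa$ and $\Pr(\|F-f(D)\|>\tau)\le\tau$ for some function $f$, then $I(F;F+Z|D)\le\eta$.*

*Proof:* Let $p\le\tau$ be the probability of the stated event. Conditioning on its indicator gives
$$I(F;F+Z|D)\le h_2(p)+\tau^2/2+pd\,\psi\big(\kappa/(pd)\big),$$
where $h_2$ is the binary entropy. The right side tends to zero with $\tau$, uniformly in $p\le\tau$. ∎

### B. Nearly Optimal Distributions

Assume $R_d>R_0$ and put $g=d(R_d-R_0)/2$. Call a one-slot distribution *good* if it meets the power constraints and has $\mathcal R\ge dR_0+g$. The supremum in (5) is approached by good distributions.

The next lemma says that every good distribution has two features. The relay input has a private random part, and the quantizer reveals something about $X$ that the destination cannot fully see.

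**Lemma 3.** *There are constants $\sigma_0,\alpha_0>0$ and $\theta<1$, depending only on $(a,b,c,d)$, such that every good distribution has the following properties.*

*(a) Some coordinate of $X_r$, say the first, satisfies*
$$E\big|X_r^{(1)}-\operatorname{median}(X_r^{(1)}|Q)\big|\ge\sigma_0.$$

*(b) There is a function $s=s(U,\Omega)\in[-1,1]$ with $E[s|\Omega]=0$ such that $\phi=E[s|X,\Omega]$ and $\chi=E[s|Y,\Omega]$ satisfy*
$$\alpha^2:=E\phi^2\ge\alpha_0^2,\qquad E\chi^2\le\theta\alpha^2.$$

*Proof:* We begin with the standard bound on partial decode-and-forward (see [8]):
$$\min\{r+I(X;Y'|\Omega),\ A_0\}\le dR_0.\tag{6}$$
If $a\le b$, then $Y_r$ is a stochastically degraded version of $Y'$. The first term is then at most $I(X;Y'|Q)\le d\psi(b)$. If $a>b$, put $\rho^2=E\|E[X|Q]\|^2/d$. The first term is at most $I(X;Y_r|Q)\le d\psi(a(1-\rho^2))$. Also $E\langle X,X_r\rangle\le d\rho$, so $A_0\le d\psi(b+c+2\rho\sqrt{bc})$. This proves (6).

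A good distribution has $A_0>dR_0$, so (6) gives $r+I(X;Y'|\Omega)\le dR_0$. Hence both $B$ and $A_1$ exceed $I(X;Y'|\Omega)$ by at least $g$. On the other hand,
$$B\le I(X;Y'|\Omega)+I(X;U|\Omega),\qquad A_1\le I(X;Y'|\Omega)+I(X_r;\sqrt c\,X_r+Z|Q).$$
Therefore
$$I(X;U|\Omega)\ge g,\qquad I(X_r;\sqrt c\,X_r+Z|Q)\ge g.\tag{7}$$

For (a), apply Lemma 2 with $F=\sqrt c\,X_r$, $D=Q$ and $\eta=g/2$. Take $f$ to be the vector of conditional medians. By (7), $\Pr(\|F-f(Q)\|>\tau)>\tau$. Thus (a) holds with $\sigma_0=\tau^2/(d\sqrt c)$.

For (b), partition $\mathbb R^d$ into the exterior of a large ball and finitely many small cells inside it. Let $[X]$ be the cell containing $X$. By Chebyshev's inequality and Lemma 2, one fixed partition gives
$$I(X;U|\Omega,[X])\le I(X;Y_r|\Omega,[X])\le g/2$$
for all good distributions. Hence $I([X];U|\Omega)\ge g/2$.

Entropy is uniformly continuous on a finite-dimensional simplex. So there is a constant $\alpha_0>0$ such that, for some cell $\mathcal I$, the function
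$$s=\Pr(X\in\mathcal I|U,\Omega)-\Pr(X\in\mathcal I|\Omega)$$
has $Es^2\ge\alpha_0$. Then
$$\alpha_0\le Es^2=E[s\,1_{\mathcal I}(X)]=E[\phi\,1_{\mathcal I}(X)]\le\alpha.$$

It remains to bound $\chi$. The output $Y$ is a function of $(Y',X_r)$, and $E[s|Y',X_r,\Omega]=E[\phi|Y',\Omega]$. Thus
$$E\chi^2\le\alpha^2-E\operatorname{Var}(\phi|Y',\Omega).$$
Let $\tilde X$ be a conditionally independent copy of $X$ given $\Omega$, and let $\tilde\phi=\phi(\tilde X,\Omega)$. Since $p(y'|\Omega)\le(2\pi)^{-d/2}$,
$$
\begin{aligned}
E\operatorname{Var}(\phi|Y',\Omega)&=\tfrac12E\int(\phi-\tilde\phi)^2\,\frac{p(y'|X)\,p(y'|\tilde X)}{p(y'|\Omega)}\,dy'\\
&\ge2^{-d/2}\cdot\tfrac12E\big[(\phi-\tilde\phi)^2e^{-b\|X-\tilde X\|^2/4}\big]\\
&\ge2^{-d/2}\alpha^2e^{-bd/\alpha^2}.
\end{aligned}
$$
The last step is Jensen's inequality with weight $(\phi-\tilde\phi)^2$. This weight is at most $4$ and has mean $2\alpha^2$, and $E\|X-\tilde X\|^2\le2d$. We may take $\theta=1-2^{-d/2}e^{-bd/\alpha_0^2}$. ∎

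### C. A Sign Hidden from the Destination

Fix an integer $m\ge1$ and let $J=\lceil\alpha_0^{-2m}\rceil$. Take $mJ$ independent slots with a good distribution, indexed by $(i,j)$ with $i\le J$ and $j\le m$. Let $\Xi$ be an independent uniform sign known to all nodes.

The relay draws a sign $S$ with conditional mean
$$\frac{\Xi}{J}\sum_i\prod_js_{ij}.$$
The source computes
$$\Phi=\Xi\operatorname{sgn}(W),\qquad W=\frac1J\sum_i\prod_j\phi_{ij},$$
where $\operatorname{sgn}0=1$. Let $D$ consist of $\Xi$ and all the pairs $(Y_{ij},\Omega_{ij})$.

**Lemma 4.** *The signs $S$ and $\Phi$ are uniform, and $S\Phi$ is independent of $S$. Moreover, $\beta=E[S\Phi]$ satisfies*
$$\beta\ge\beta_0:=\frac{\alpha_0^m}{2\sqrt J},\qquad I(S;D)\le4\theta^m\beta^2.$$

*Proof:* Flipping $\Xi$ shows that $(S,\Phi)$ and $(-S,-\Phi)$ have the same law. This gives the first assertion.

Given $\Xi$ and all the $(X_{ij},\Omega_{ij})$, the mean of $S$ is $\Xi W$. Hence $\beta=E|W|$. The products $\prod_j\phi_{ij}$ are independent, centered and bounded by one, and they have variance $\alpha^{2m}\ge1/J$. It follows that
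$$EW^2=\alpha^{2m}/J,\qquad EW^4\le4(EW^2)^2.$$
Hölder's inequality gives
$$\beta\ge\frac{(EW^2)^{3/2}}{(EW^4)^{1/2}}\ge\frac{\alpha^m}{2\sqrt J}\ge\beta_0.$$

Similarly, $E[S|D]=\frac\Xi J\sum_i\prod_j\chi_{ij}$. Bounding relative entropy by the chi-square divergence gives
$$I(S;D)\le E\big(E[S|D]\big)^2=\frac{(E\chi^2)^m}{J}\le4\theta^m\beta^2.\qquad∎$$

### D. Proof of Theorem 2

*The frame.* Append one more slot, marked $*$, to the $mJ$ slots above, so that $L=mJ+1$. Draw $(\Omega_*,X_*)$ independently from the good distribution. The frame's cooperative variable consists of $\Xi$ and the $Q$'s of all slots.

Under $p(x_r|q)$, let $S'$ be the sign of $X_r^{(1)}$ minus its conditional median. Break ties at random so that $S'$ is uniform given $Q$. The relay draws $X_{r*}$ from $p(x_r|q,s')$ at $q=Q_*$ and $s'=S$. Then $(\Omega_*,X_*,X_{r*})$ has the original distribution, and Lemma 3(a) gives
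$$E[SX_{r*}^{(1)}]\ge\sigma_0.$$

Let $G_0$ be a fresh standard Gaussian. The source forms $G=\Phi|G_0|$, which is standard Gaussian. We can write $G=S\Gamma$, where $\Gamma=S\Phi|G_0|$ is independent of $S$ and has mean $\beta\sqrt{2/\pi}$.

The relay draws a fresh copy $\Gamma'$ of $\Gamma$ and forms $G_r=-S\Gamma'$. Since $\Gamma-\Gamma'$ is symmetric,
$$G+G_r=S(\Gamma-\Gamma')\quad\text{is independent of }(S,\Omega_*,X_*,X_{r*}).\tag{8}$$

Fix $0<\epsilon\le1$, let $\omega=\sqrt{1+a\epsilon^2}$, and let $e$ be the first unit vector. In the last slot the nodes transmit
$$\tilde X=X_*+\big[(\omega-1)X_*^{(1)}+\epsilon G\big]e,\qquad \tilde X_r=X_{r*}+\epsilon\sqrt{b/c}\,G_r\,e.$$

The relay divides the first coordinate of its observation by $\omega$. That coordinate becomes $\sqrt a\,X_*^{(1)}+Z'$, where
$$Z'=(Z_r^{(1)}+\sqrt a\,\epsilon G)/\omega$$
is standard Gaussian and independent of $(\Omega_*,X_*)$. The relay then applies the original quantizer to obtain $U_*$. Thus $\Omega_*$, $X_*$, the rescaled observation and $U_*$ have exactly their original joint law.

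This frame has the form (1). We mark its quantities with bars. Below, the constants $\kappa_i$ and those in $O(\cdot)$ are positive and depend only on $(a,b,c,d)$.

*Powers.* We have $E[X_{r*}^{(1)}G_r]\le-\sigma_0\beta\sqrt{2/\pi}$. Therefore
$$E\|\tilde X\|^2\le d+\kappa_1\epsilon^2,\qquad E\|\tilde X_r\|^2\le d+\kappa_1\epsilon^2-\kappa_2\epsilon\beta.\tag{9}$$

*The terms $\bar r$ and $\bar\Delta$.* Given $Q_*$, the variable $K_*$ is independent of the rest of the cooperative variable. So the last slot contributes at least $r$ to $\bar r$. Its contribution to $\bar\Delta$ is
$$I(U_*;Y_{r*}|\Omega_*,X_*,G)\le I(U_*;Y_{r*}|\Omega_*,X_*)=\Delta,$$
because $U_*$ depends only on $(Y_{r*},\Omega_*)$. Hence
$$\bar r\ge Lr,\qquad\bar\Delta\le L\Delta.\tag{10}$$

*The term $\bar B$.* The relay inputs are part of $\mathbf V$ and can be subtracted from the outputs. Put $\tilde Y'=\sqrt b\,\tilde X+Z$. Given $\Omega_*$, the variable $X_*$ is independent of $\Xi$ and the earlier slots. The chain rule and data processing therefore give
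$$\bar B\ge(L-1)B+I(X_*;U_*|\Omega_*)+h(\tilde Y'|U_*,\Omega_*)-h(\tilde Y'|X_*,U_*,\Omega_*).$$
The last entropy is at most $h(Z)+\psi(b\epsilon^2)$.

For the other entropy, write $G=(\sqrt a\,\epsilon/\omega)Z'+G^\perp$. The Gaussian variable $G^\perp$ is independent of $(Z',X_*,U_*,\Omega_*,Z)$, so removing it from $\tilde Y'$ cannot increase the entropy. What remains differs from $\sqrt b\,X_*+Z$ by a term of $L^2$ norm $O(\epsilon^2)$. Lemma 1 gives
$$\bar B\ge LB-O(\epsilon^2).\tag{11}$$

*The terms $\bar A_0$ and $\bar A_1$.* The last output is
$$Y_*=\sqrt b\,X_*+\sqrt c\,X_{r*}+Z+\sqrt b\,\big[(\omega-1)X_*^{(1)}+\epsilon(G+G_r)\big]e.$$
By (8), removing the term in $G+G_r$ cannot increase $h(Y_*)$ or $h(Y_*|\Omega_*)$. Lemma 1 handles the term in $\omega-1$. Hence
$$h(Y_*)\ge h(Y)-O(\epsilon^2),\qquad h(Y_*|\Omega_*)\ge h(Y|\Omega)-O(\epsilon^2).$$

We must also bound the dependence on the earlier slots. The variable $D$ is independent of $\Omega_*$, and given $S$ it is independent of $(\Omega_*,X_*,X_{r*})$. Thus
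$$
\begin{aligned}
I(D;Y_*)\le I(D;Y_*|\Omega_*)&\le I(D;S)+I(D;Y_*|S,\Omega_*,X_*,X_{r*})\\
&\le4\theta^m\beta^2+\psi(2b\epsilon^2),
\end{aligned}
$$
where we used Lemma 4 and $E(G+G_r)^2\le2$. The chain rule now yields
$$\bar A_i\ge LA_i-O(\epsilon^2)-4\theta^m\beta^2,\qquad i=0,1.\tag{12}$$
Combining (10)–(12),
$$\bar{\mathcal R}\ge L\mathcal R-\kappa_3\epsilon^2-4\theta^m\beta^2.\tag{13}$$

*Converting power into rate.* By concavity and monotonicity, there are $\nu,\nu_r\ge0$ such that
$$C(P,P_r)\le C+\nu(P-1)+\nu_r(P_r-1)\tag{14}$$
for all $P,P_r>0$. We claim that $\nu_r>0$. By [6, Theorem 2], $C$ is strictly below the cut-set bound whenever $a,b,c>0$, so $C<\psi(a+b)$. On the other hand, (4) with $c$ replaced by $cP_r$ tends to $\psi(a+b)$ as $P_r\to\infty$. This is incompatible with (14) if $\nu_r=0$.

Apply Theorem 1 to the frame, and use (9), (13) and (14). The result is
$$LdC\ge L\mathcal R+\nu_r\kappa_2\epsilon\beta-\kappa_4\epsilon^2-4\theta^m\beta^2.$$
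Choose
$$\epsilon=\kappa_5\beta,\qquad\kappa_5=\min\{1,\ \nu_r\kappa_2/(2\kappa_4)\}.$$
Then choose $m$ so large that $4\theta^m\le\nu_r\kappa_2\kappa_5/4$. We obtain
$$dC\ge\mathcal R+\frac{\nu_r\kappa_2\kappa_5\beta_0^2}{4L}.$$
The last term is positive and is the same for all good distributions. Taking the supremum over them proves part 1.

*Part 2.* Product distributions show that $R_d\ge R_1$. By part 1, it suffices to prove $R_1>R_0$. If $a\le b$, then $R_0=\psi(b)$, which is below (4).

Suppose $b<a\le b+c$, so that $R_0\le\psi(a)$. Let $Q=(Q_0,M)$, where $Q_0$ is standard Gaussian and $M$ is an independent Bernoulli variable with mean $\tau$. With further independent standard Gaussians $X'$ and $X_r'$, set
$$X=\rho Q_0+\sqrt{1-\rho^2}\,X',\qquad X_r=(Q_0+X_r')/\sqrt2.$$
When $M=0$, let $K=X'$ and let $U$ be constant. When $M=1$, let $K$ be constant and $U=Y_r+N$ with $N\sim\mathcal N(0,\sigma^2)$. Choose $\sigma^2$ so small that $s=b+a/(1+\sigma^2)>a$. Then
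$$r=(1-\tau)\psi(a(1-\rho^2)),\qquad B=\tau\psi(s(1-\rho^2)),\qquad\Delta=\tau\psi(1/\sigma^2),$$
$$A_1\ge(1-\tau)\psi(c/2),\qquad A_0=\psi(b+c+\rho\sqrt{2bc}).$$
Take $\rho=\tau^{2/3}$ and let $\tau$ be small. The three terms of (2) then exceed $\psi(a)$ by amounts of order at least $\tau$, $1$ and $\tau^{2/3}$, respectively. Hence $R_1>R_0$.

*Part 3.* If $a\le b+c$, use $R_d^{\rm QF}\le R_d$ and part 2. Suppose $a>b+c$. When $K$ is constant, $r=0$ and the inputs are independent given $Q$. Thus $\mathcal R\le A_1\le d\psi(b+c)$. A small $\rho>0$ in the decode-and-forward rate gives
$$R_d^{\rm QF}\le\psi(b+c)<R_{\rm DF}\le C.\qquad∎$$

## IV. Connection to Modulo-Sum Relay Channels

Theorem 2 shows where the optimality result of [5] stops. The improvement above needs a quantization variable that depends on the source input. It also needs a channel on which a signal from the source can replace part of the relay's signal. The modulo-sum channels of [5] have neither feature: the relay observes only noise, and its link to the destination is separate.

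The Gaussian channel has both features for every $a>0$. A very weak relay may resemble the relay of [5], since almost all that it hears is noise. Even then, quantize-and-forward is strictly suboptimal, whatever codebook distribution, quantizer or time sharing is used.

## V. Conclusion

Quantize-and-forward does not achieve the capacity of any Gaussian relay channel with nonzero gains. Its combination with partial decoding also falls short, at every finite letter, whenever it improves on both decode-and-forward and direct transmission. This includes all channels with $a\le b+c$. In each such case, the relay's quantization codeword supplies a coherent gain that the classical bound leaves unused.

These results do not determine the capacity. The gap obtained in Theorem 2 is small and depends on $d$, and we have not decided whether $\sup_dR_d<C$.
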